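\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Planar Novikov--Shubin invariants of directed
stochastic block models via circulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting eigenvalue density $\sigma$ of a dense directed stochastic
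block model can be unbounded at the origin. Kr\"uger and Renfrew showed
that $\log\sigma(z)/\log\abs z\to2\kappa-2$, where $\kappa$ is a minimum
cycle mean in a graph built from the zero pattern of the variance profile.
We give a short and elementary proof. The solution of the Dyson equation
defines a circulation on this graph, and splitting the circulation into
cycles yields the exponent. A sum of squares formula then transfers the
exponent from the radial distribution function to the density. The
argument gives the stronger conclusion that $\sigma(z)$ lies between two
constant multiples of $\abs z^{2\kappa-2}$ near zero.
\end{abstract}

\section{Introduction}

In the directed stochastic block model, $nK$ vertices are divided into $K$
groups of size $n$, and each arc from group $i$ to group $j$ is drawn
independently with probability $p_{ij}\in[0,1)$. After division by
$\sqrt n$, the eigenvalues of the adjacency matrix have a rotation
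invariant limiting distribution. Its density $\sigma$ away from zero is
obtained from the variances $s_{ij}=p_{ij}(1-p_{ij})$ by solving a Dyson
equation \cite{AEK,CHNR1,KR}. The concentration of eigenvalues near zero
is measured by the planar Novikov--Shubin invariant
\begin{equation}\label{eq:NS}
 c_{\rm NS}:=\lim_{t\downarrow0}\frac1{\log t}\,
 \log\int_{\abs z\le t}\sigma(z)\,\dd^2z .
\end{equation}

The density is bounded near zero if $S=(s_{ij})$ has positive entries
\cite{AEK} or, more generally, is fully indecomposable \cite{CHNR2}.
Kr\"uger and Renfrew \cite{KR} found the exponent of $\sigma$ at zero for
every irreducible $S$ with support. Hermitian counterparts are treated in
\cite{KRherm,Kol,Kar1}. The proof in \cite{KR}, which is the only one we
know of, first characterizes the solution of the Dyson equation by a
variational problem in order to obtain a priori bounds. It then extracts
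growth exponents along subsequences and studies a min-max equation for
them, whose solution need not be unique. Finally it inserts the result
into a formula for $\sigma$ from \cite{AK}, which calls for the spectral
analysis of a degenerating $2K\times2K$ matrix.

We replace these steps by three short arguments about one doubly
stochastic matrix $M$, formed from the solution of the Dyson equation. The
inequality of arithmetic and geometric means, with weights $M_{ij}$, shows
that the solution has a single order of magnitude on each block of the
normal form of $S$. The remaining mass of $M$ is a circulation between the
blocks, and its decomposition into cycles gives the exponent.
Differentiating the row and column sums of $M$ expresses $\sigma$ as a sum
of squares, which is easy to bound from both sides. No result of \cite{KR}
is used.

The graph and the formula for the exponent are due to \cite{KR}, and our
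Lemma~\ref{lem:blocks} reproves a part of their Lemma~3.1. Several other
ingredients have precedents. The link between the Dyson equation at $z=0$
and doubly stochastic scaling appears in \cite{CHNR2}. Han and Song
\cite{HS} use weights given by the Dyson solution to bound the permanent
of $S+\abs z^2I$. The use of the means inequality is familiar from matrix
scaling \cite{Idel}, and the cycle decomposition is a standard tool for
network flows \cite{AMO}. That balanced scalings are governed by extremal
cycle means is the idea behind max-balancing \cite{SS,HPTH}. Other
quadratic expressions for $\sigma$ occur in \cite{AEK,CHNR2,AK}. As noted
in \cite{HS}, the one in \cite{CHNR2} implies that the mass of the disk of
radius $t$, divided by $t^2$, is non-increasing. This could replace our
use of the Cauchy--Schwarz inequality.

\bigskip\noindent
{\bf Notation}: We set $[K]:=\{1,\dots,K\}$. Products, quotients,
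functions and inequalities of vectors are taken entrywise, and
$\avg f:=K^{-1}\sum_if_i$. We write $\alpha\lesssim\beta$ if
$\alpha\le C\beta$ with $C$ depending only on $S$, and $\alpha\sim\beta$
if $\alpha\lesssim\beta\lesssim\alpha$. The constants in $O(\cdot)$ also
depend only on $S$. The spectral radius of $S$ is $\rho(S)$.

\section{Main results}

Let $S=(s_{ij})$ be an irreducible $K\times K$ matrix with non-negative
entries. Assume that $S$ has \emph{support}, that is, some permutation of
its columns has a positive main diagonal. For $\tau,\eta>0$ let
$v=v(\tau,\eta)$ and $w=w(\tau,\eta)$ in $(0,\infty)^K$ solve the Dyson
equation
\begin{equation}\label{eq:dyson}
 \frac1v=\eta+Sw+\frac{\tau}{\eta+S^tv},\qquad
 \frac1w=\eta+S^tv+\frac{\tau}{\eta+Sw}.
\end{equation}
The self-consistent density of states at $z\ne0$ is
\begin{equation}\label{eq:sigma}
 \sigma(z):=-\frac1{2\pi}\Delta_z\int_0^\infty
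 \Bigl(\avg{v(\abs z^2,\eta)}-\frac1{1+\eta}\Bigr)\dd\eta .
\end{equation}

\begin{remark}\label{rem:facts}
We use the following basic facts from \cite{CHNR1}, in the form stated in
\cite[Proposition~2.1 and Theorem~2.2]{CHNR2} with $V_n=S$, $s^2=\tau$ and
$t=\eta$. They hold for every irreducible $S$ and contain no information
about the limit $\tau\downarrow0$.
\begin{enumerate}
\item[(i)] For $\tau,\eta>0$, equation \eqref{eq:dyson} has exactly one
positive solution, and $\avg v=\avg w$.
\item[(ii)] For $0<\tau<\rho(S)$, this solution converges as
$\eta\downarrow0$ to the unique positive solution of \eqref{eq:dyson} with
$\eta=0$ and $\avg v=\avg w$. The limit is continuously differentiable in
$\tau$.
\end{enumerate}
\end{remark}

We recall the definition of the exponent from \cite{KR}. Since $S$ has
support, there are permutation matrices $Q_1,Q_2$ such that
\begin{equation}\label{eq:normal}
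 \wt S:=Q_1SQ_2^t=
 \begin{pmatrix}\wt S_{11}&&\star\\&\ddots&\\0&&\wt S_{LL}\end{pmatrix},
\end{equation}
where each $\wt S_{ll}$ is square, irreducible and has a positive main
diagonal \cite[Theorem~4.2.6]{BR}. Partition $Q:=Q_1Q_2^t$ into blocks in
the same way. Consider the directed graph on $[L]$ that has
\begin{equation}\label{eq:edges}
\begin{split}
 &\text{a $\lhd$-edge from $l$ to $k$ if $l\ne k$ and $\wt S_{lk}\ne0$,}\\
 &\text{a $\prec$-edge from $l$ to $k$ if $Q_{lk}\ne0$.}
\end{split}
\end{equation}
For a cycle $\gamma$, meaning a closed directed path, let $\abs\gamma$ be
its number of edges and $\avg\gamma$ its number of $\prec$-edges. Put
\begin{equation}\label{eq:kappa}
 \kappa:=\min_\gamma\frac{\avg\gamma}{\abs\gamma}.
\end{equation}
A pair $(l,k)$ may carry an edge of each type. A minimizing cycle then
uses the $\lhd$-edge, as in the proof of \cite[Proposition~3.5]{KR}.

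Cycles exist, because every vertex has an outgoing $\prec$-edge. Every
cycle contains a $\prec$-edge, because $\lhd$-edges increase the index.
Every cycle splits into simple cycles, and its ratio is a weighted mean of
theirs. Hence the minimum is attained at a simple cycle, and
$\kappa\in(0,1]$.

\begin{theorem}\label{thm:main}
Let $S$ be non-negative and irreducible, and assume that it has support.
Then
\begin{equation}\label{eq:main}
 \sigma(z)\sim\abs z^{2\kappa-2}
\end{equation}
for all sufficiently small $z\ne0$. In particular,
\[
 \lim_{z\to0}\frac{\log\sigma(z)}{\log\abs z}=-2+2\kappa .
\]
\end{theorem}

The second assertion is \cite[Theorem~2.3]{KR}. Integrating
\eqref{eq:main} over a disk gives the invariant.

\begin{corollary}[Novikov--Shubin invariant]
Under the same assumptions,
$\int_{\abs z\le t}\sigma(z)\,\dd^2z\sim t^{2\kappa}$ for small $t>0$.
Thus the limit \eqref{eq:NS} exists and $c_{\rm NS}=2\kappa$.
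\end{corollary}

\section{The solution of the Dyson equation near the singularity}

In this section $v,w$ denote the solution at $\eta=0$, and
$0<\tau<\min\{1,\rho(S)\}$. Set
\[
 h:=\tau+(S^tv)(Sw),\qquad u:=\frac\tau h\in(0,1)^K,\qquad
 m_{ij}:=v_is_{ij}w_j .
\]
Equation \eqref{eq:dyson} reads $v=(S^tv)/h$ and $w=(Sw)/h$. Hence
$v\,Sw=w\,S^tv=1-u$, which says that
\begin{equation}\label{eq:M}
 M_{ij}:=m_{ij}+\delta_{ij}u_i
 \quad\text{defines a doubly stochastic matrix.}
\end{equation}
The same relations give
\begin{equation}\label{eq:ident}
 m_{ij}=(1-u_i)\,s_{ij}\frac{w_j}{(Sw)_i},\qquad
 u_i=\tau\frac{w_i}{(Sw)_i},\qquad
 u_i(1-u_i)=\tau v_iw_i .
\end{equation}
The average of $u$ is the radial distribution function of
\cite[Theorem~2.3]{CHNR1}, so that
\begin{equation}\label{eq:radial}
 \sigma(z)=\frac1\pi\,\partial_\tau\avg u\Big|_{\tau=\abs z^2}.
\end{equation}
Appendix~\ref{app:radial} derives this known formula directly from
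\eqref{eq:sigma}.

We keep the original indices of $S$. Suppose that \eqref{eq:normal} moves
row $i$ into block row $r(i)$ and column $j$ into block column $c(j)$.
Call a pair $(i,j)$ \emph{internal} if $s_{ij}>0$ and $r(i)=c(j)$. Let
$i\mapsto i'$ be the permutation of $[K]$ for which the entries $s_{ii'}$
form the main diagonal of $\wt S$. Each pair $(i,i')$ is internal. Since
the blocks $\wt S_{ll}$ are irreducible,
\begin{equation}\label{eq:chain}
\begin{split}
 &\text{if $r(i)=r(j)$, there is a chain $i=i_0,i_1,\dots,i_d=j$, $d<K$,}\\
 &\text{such that $(i_{t-1},i_t')$ is internal for $t=1,\dots,d$.}
\end{split}
\end{equation}

\begin{lemma}\label{lem:blocks}
There are $x_1,\dots,x_L>0$, depending on $\tau$, such that
$(Sw)_i\sim x_{r(i)}$ and $w_j\sim x_{c(j)}$ for all $i,j\in[K]$.
\end{lemma}

\begin{proof}
We use \eqref{eq:M}, the inequality of arithmetic and geometric means with
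weights $M_{ij}/K$, and \eqref{eq:ident}, in this order:
\[
 \prod_i\Bigl(\frac{(Sw)_i}{w_{i'}}\Bigr)^{1/K}
 =\prod_{i,j}\Bigl(\frac{(Sw)_i}{w_j}\Bigr)^{M_{ij}/K}
 \le\frac1K\sum_{i,j}M_{ij}\frac{(Sw)_i}{w_j}
 \le\frac1K\sum_{i,j}s_{ij}+\tau\lesssim1 .
\]
Each quotient on the left is at least $s_{ii'}>0$, so $(Sw)_i\sim w_{i'}$
for all $i$. If $(i,j')$ is internal, then
$w_{j'}\lesssim(Sw)_i\sim w_{i'}$. Applying \eqref{eq:chain} in both
directions gives $w_{i'}\sim w_{j'}$ whenever $r(i)=r(j)$. Since
$c(i')=r(i)$, we can take $x_l:=w_{i'}$ for any $i$ with $r(i)=l$.
\end{proof}

By the lemma and \eqref{eq:ident},
\begin{equation}\label{eq:sizes}
 m_{ij}\sim(1-u_i)\frac{x_{c(j)}}{x_{r(i)}}\quad\text{if }s_{ij}>0,
 \qquad\qquad u_i\sim\tau\,\frac{x_{c(i)}}{x_{r(i)}} .
\end{equation}
We place these numbers as weights $\phi_e$ on the edges $e$ of a graph on
$[L]$.
\begin{itemize}
\item Each pair $(i,j)$ with $s_{ij}>0$ that is not internal gives a
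$\lhd$-edge from $r(i)$ to $c(j)$, of weight $m_{ij}$.
\item Each $i\in[K]$ gives a $\prec$-edge from $r(i)$ to $c(i)$, of weight
$u_i$.
\end{itemize}
As $Q=Q_1IQ_2^t$, we have $Q_{lk}\ne0$ exactly when $(l,k)=(r(i),c(i))$
for some $i$. So this is the graph \eqref{eq:edges} with some edges
repeated, which does not change $\kappa$. Fix a simple cycle $\gamma_*$ in
it with $\avg{\gamma_*}=\kappa\abs{\gamma_*}$.

\begin{proposition}\label{prop:flow}
For sufficiently small $\tau$, every edge satisfies
$\phi_e\lesssim\tau^\kappa$, and every edge of $\gamma_*$ satisfies
$\phi_e\sim\tau^\kappa$. Moreover, $u\le1/4$, and $m_{ij}\sim1$ for all
internal pairs.
\end{proposition}

\begin{proof}
By \eqref{eq:M}, the entries of $M$ in the rows with $r(i)=l$ add up to
the dimension of $\wt S_{ll}$, and so do the entries in the columns with
$c(j)=l$. Subtract the $m_{ij}$ with $r(i)=c(j)=l$ from both sums. This
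shows that the total weight leaving $l$ equals the total weight entering
$l$. In other words, $\phi$ is a circulation. Therefore
\[
 \phi_e=\sum_{\gamma\ni e}\lambda_\gamma,\qquad\lambda_\gamma\ge0,
\]
where $\gamma$ runs over the finitely many simple cycles. Indeed, follow
edges of positive weight until a vertex repeats, and subtract the smallest
weight on the resulting cycle from all its edges. What remains is a
non-negative circulation with smaller support, and we iterate.

When we multiply \eqref{eq:sizes} around a simple cycle $\gamma$, the
$x_l$ cancel. Using only $1-u\le1$, we get
\begin{equation}\label{eq:product}
 \lambda_\gamma^{\abs\gamma}\le\prod_{e\in\gamma}\phi_e
 \lesssim\tau^{\avg\gamma}\le\tau^{\kappa\abs\gamma}.
\end{equation}
Hence $\lambda_\gamma\lesssim\tau^\kappa$ for all $\gamma$, and
$\phi_e\lesssim\tau^\kappa$ for all $e$. In particular $u\le1/4$ for small
$\tau$, so the factor $1-u_i$ can be dropped from \eqref{eq:sizes}. This
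gives $m_{ij}\sim1$ for internal pairs, and also
$\prod_{e\in\gamma_*}\phi_e\sim\tau^{\kappa\abs{\gamma_*}}$. Each of the
$\abs{\gamma_*}$ factors is $\lesssim\tau^\kappa$, so each is
$\sim\tau^\kappa$.
\end{proof}

Since $\gamma_*$ contains a $\prec$-edge, we have shown that
$\avg u\sim\tau^\kappa$. It remains to prove the same estimate for
$\tau\partial_\tau\avg u$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=\abs z^2$ be small and denote $\tau\partial_\tau$ by a dot. By
\eqref{eq:radial}, the quantity $E:=\sum_i\dot u_i$ equals
$\pi K\tau\sigma(z)$, so we must show that $E\sim\tau^\kappa$. Put
$a:=\dot v/v$ and $b:=\dot w/w$. Differentiating $m_{ij}=v_is_{ij}w_j$ and
$u(1-u)=\tau vw$ gives
\[
 \dot m_{ij}=m_{ij}(a_i+b_j),\qquad \dot u_i=q_i(1+a_i+b_i),
 \qquad\text{where }q:=\frac{u(1-u)}{1-2u}\sim u .
\]
All row and column sums of $\dot M$ vanish, so
$\sum_{i,j}\dot M_{ij}(a_i+b_j)=0$. Adding this to $E=\sum_i\dot u_i$
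yields
\begin{equation}\label{eq:energy}
 E=\sum_{i,j}m_{ij}(a_i+b_j)^2+\sum_iq_i(1+a_i+b_i)^2 .
\end{equation}

\emph{Upper bound.} By the Cauchy--Schwarz inequality and
\eqref{eq:energy},
\[
 E^2=\Bigl(\sum_iq_i(1+a_i+b_i)\Bigr)^2\le E\sum_iq_i .
\]
Thus $E\le\sum_iq_i\lesssim\tau^\kappa$.

\emph{Lower bound.} Write $E=\eps^2\tau^\kappa$ with $\eps\ge0$. By
Proposition~\ref{prop:flow}, the squares in \eqref{eq:energy} that belong
to internal pairs or to edges of $\gamma_*$ have coefficients
$\gtrsim\tau^\kappa$. Therefore
\begin{equation}\label{eq:small}
\begin{aligned}
 a_i+b_j&=O(\eps)
 &&\text{if $(i,j)$ is internal or gives a $\lhd$-edge of $\gamma_*$,}\\
 1+a_i+b_i&=O(\eps)
 &&\text{if $i$ gives a $\prec$-edge of $\gamma_*$.}
\end{aligned}
\end{equation}
In particular $b_{j'}=-a_j+O(\eps)$ for all $j$, and $a_i=a_j+O(\eps)$
whenever $(i,j')$ is internal. By \eqref{eq:chain} there are real numbers
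$y_1,\dots,y_L$ with
\[
 a_i=y_{r(i)}+O(\eps),\qquad b_j=-y_{c(j)}+O(\eps)
 \qquad\text{for all }i,j\in[K].
\]
Now sum \eqref{eq:small} over the edges of $\gamma_*$. The $y_l$ cancel,
and we are left with $\avg{\gamma_*}=O(\eps)$. Since
$\avg{\gamma_*}\ge1$, we conclude that $\eps\gtrsim1$, that is,
$E\gtrsim\tau^\kappa$.
\end{proof}

\appendix

\section{The radial formula for the density}\label{app:radial}

\begin{proof}[Proof of \eqref{eq:radial}]
Let $0<\tau<\rho(S)$. For $\eta\ge0$ and positive vectors $v,w$ put
\[
 f:=\eta+S^tv,\qquad g:=\eta+Sw,\qquad h:=\tau+fg,\qquad u:=\tau/h .
\]
Then \eqref{eq:dyson} is the fixed point equation $(v,w)=(f/h,g/h)$. We
have $\dd\log(f/h)=u\,\dd\log f-(1-u)\,\dd\log g$, and likewise with $f$
and $g$ exchanged. For $\eta>0$ the Jacobians of $\log v\mapsto\log f$ and
$\log w\mapsto\log g$ are non-negative with row sums less than one. In
logarithmic coordinates, the Jacobian of the fixed point map thus has
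$\ell^\infty$ operator norm less than one. By the implicit function
theorem and uniqueness, the solution is smooth in $\eta>0$.

The gradients of $\avg{\log h}-\avg{v\,Sw}$ in $v$ and in $w$ are
$K^{-1}S(g/h-w)$ and $K^{-1}S^t(f/h-v)$. Both vanish at the solution. By
Remark~\ref{rem:facts}, the value $U(\tau,\eta)$ of this function at the
solution is continuous at $\eta=0$ and satisfies
\[
 \partial_\eta U=\avg{(f+g)/h}=2\avg v\quad(\eta>0),\qquad\qquad
 \tau\partial_\tau U=\avg u\quad(\eta=0).
\]
Since $v,w\le1/\eta$, we also have $U(\tau,\eta)-2\log(1+\eta)\to0$ as
$\eta\to\infty$. Hence the integral in \eqref{eq:sigma} equals
$-\frac12U(\abs z^2,0)$. On functions of $\tau=\abs z^2$ the Laplacian
acts as $4\partial_\tau\tau\partial_\tau$, and \eqref{eq:radial} follows.
\end{proof}

Writing the logarithmic potential as a critical value is a known device;
see \cite[Sections~3 and~4]{Kar2} for a general version.

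\section{The leading constant and an example}

This appendix is not needed for Theorem~\ref{thm:main}.

\begin{remark}\label{rem:constant}
By Remark~\ref{rem:facts}(ii), the graph of $\tau\mapsto\avg u$ is a
projection of a set defined by polynomial equations and inequalities. It
is therefore semialgebraic, by the Tarski--Seidenberg theorem \cite{BCR}.
By Puiseux's theorem, a bounded semialgebraic function is given, for small
$\tau>0$, by a convergent power series in $\tau^{1/N}$ for some $N$.
(Algebraicity is used in a similar way for Hermitian models in
\cite{ShSk,Kar1}.) Since $\avg u\sim\tau^\kappa$, the series begins with
$c_0\tau^\kappa$ for some $c_0>0$. Termwise differentiation and
\eqref{eq:ident} give
\[
 \lim_{z\to0}\abs z^{2-2\kappa}\sigma(z)=\frac{\kappa c_0}\pi,\qquad
 \lim_{z\to0}\frac{\sigma(z)}{\avg{vw}|_{\tau=\abs z^2}}=\frac\kappa\pi .
\]
The last step of the proof in \cite{KR} states the value $1/\pi$ for the
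second limit. The additional factor $\kappa$ has no effect on the
exponent.
\end{remark}

\begin{example}
Let $S=\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$.
Exchanging the columns gives the normal form, with $r(i)=i$, $c(1)=2$ and
$c(2)=1$. From $1$ to $2$ there is a $\lhd$-edge of weight $m_{11}$ and a
$\prec$-edge of weight $u_1$. From $2$ to $1$ there is a $\prec$-edge of
weight $u_2$. Thus $\kappa=1/2$. By \eqref{eq:M} we have
$m_{12}=m_{21}=1-u_2$, and with \eqref{eq:ident} we find
\[
 m_{11}+u_1=u_2,\qquad m_{11}u_2=\tau(1-u_2),\qquad
 u_1(1-u_1)=\tau m_{11}.
\]
As $u\to0$, it follows that $u_2=(1+o(1))\sqrt\tau$ and
$u_1=O(\tau^{3/2})$. So $c_0=1/2$, and Remark~\ref{rem:constant} gives
$\sigma(z)=(1+o(1))/(4\pi\abs z)$.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti and J.~B. Orlin,
\emph{Network Flows: Theory, Algorithms, and Applications},
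Prentice Hall, 1993.

\bibitem{AEK} J.~Alt, L.~Erd\H os and T.~Kr\"uger,
\emph{Local inhomogeneous circular law},
Ann. Appl. Probab. \textbf{28} (2018), 148--203.

\bibitem{AK} J.~Alt and T.~Kr\"uger,
\emph{Brown measures of deformed $L^\infty$-valued circular elements},
arXiv:2409.15405.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BR} R.~A. Brualdi and H.~J. Ryser,
\emph{Combinatorial Matrix Theory}, Cambridge University Press, 1991.

\bibitem{CHNR1} N.~Cook, W.~Hachem, J.~Najim and D.~Renfrew,
\emph{Non-Hermitian random matrices with a variance profile (I):
deterministic equivalents and limiting ESDs},
Electron. J. Probab. \textbf{23} (2018). Numbering as in arXiv:1612.04428.

\bibitem{CHNR2} N.~Cook, W.~Hachem, J.~Najim and D.~Renfrew,
\emph{Non-Hermitian random matrices with a variance profile (II):
properties and examples},
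J. Theoret. Probab. \textbf{35} (2022). Numbering as in arXiv:2007.15438.

\bibitem{HS} Y.~Han and Z.~Song,
\emph{A new second-moment method for spectral measures of inhomogeneous
non-Hermitian random matrices}, arXiv:2611.25547.

\bibitem{HPTH} J.~Hook, J.~Pestana, F.~Tisseur and J.~Hogg,
\emph{Max-balanced Hungarian scalings},
SIAM J. Matrix Anal. Appl. \textbf{40} (2019), 320--346.

\bibitem{Idel} M.~Idel,
\emph{A review of matrix scaling and Sinkhorn's normal form for matrices
and positive maps}, arXiv:1609.06349.

\bibitem{Kar1} V.~Kargin,
\emph{Singularities of matrix semicircles} (also titled \emph{Binary
matrix semicircles and the poles of inverse matrix pencils}),
arXiv:2607.26222.

\bibitem{Kar2} V.~Kargin,
\emph{Fuglede--Kadison determinants of shifted matrix semicircles},
arXiv:2610.15180.

\bibitem{Kol} O.~Kolupaiev,
\emph{Anomalous singularity of the solution of the vector Dyson equation},
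J. Math. Phys. \textbf{62} (2021).

\bibitem{KRherm} T.~Kr\"uger and D.~Renfrew,
\emph{Singularity degree of structured random matrices},
arXiv:2108.08811.

\bibitem{KR} T.~Kr\"uger and D.~Renfrew,
\emph{Planar Novikov--Shubin invariants for adjacency matrices of
structured directed dense random graphs}, arXiv:2411.10311.

\bibitem{SS} H.~Schneider and M.~H. Schneider,
\emph{Max-balancing weighted directed graphs and matrix scaling},
Math. Oper. Res. \textbf{16} (1991), 208--222.

\bibitem{ShSk} D.~Shlyakhtenko and P.~Skoufranis,
\emph{Freely independent random variables with non-atomic distributions},
Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\end{thebibliography}
\end{document}
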